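\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}

\title{Approximating Market Demand by Mixtures of Consumer Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
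\maketitle

\begin{abstract}
Market demand is often modeled as the total demand of many simple consumers. We ask which consumers are needed to generate every homothetic demand system with gross substitutes. With two goods, linear consumers suffice, and demand determines their distribution. Sandomirskiy and Ushchev (2024) left open what the indecomposable preferences are for $n\ge3$ goods, and whether decompositions into them are unique. We show that decompositions are not unique and that a generic substitutes preference is indecomposable, and we construct an explicit dense family of indecomposable preferences. Hence a class of substitutes preferences generates all the others only if it is already dense. We then determine how many types are needed to approximate all expenditure shares within $\ep$. The number is of order $1/\ep$ for two goods and $\exp(\Theta(\ep^{-(n-1)}))$ for $n\ge3$, which is the rate attainable without any aggregation. Parallel results hold for complements.
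\end{abstract}

\section{Introduction}

Mixtures of simple consumers are a standard way to build demand systems. Empirical work averages logit or CES demands over a distribution of tastes (McFadden and Train, 2000; Ad\~ao, Costinot, and Donaldson, 2017). Pseudo-market mechanisms ask each participant for a bid from a small language and add the bids up. In both cases one hopes that heterogeneity makes up for the simplicity of each consumer. How far it does has been unclear, even when all goods are gross substitutes.

In this paper, we answer the question for homothetic preferences. With two substitute goods, aggregation is very effective. With three or more, it gives essentially no help in the worst case.

We work in the setting of Sandomirskiy and Ushchev (2024). There are $n$ divisible goods, and consumers have homothetic preferences and fixed incomes. Such a population behaves like one consumer, whose logarithmic expenditure function is the income-weighted average of the individual ones. The substitutes preferences thus form a convex set. Its extreme points are called \emph{indecomposable}, because no heterogeneous population from the set can imitate them. Every substitutes preference is a mixture of indecomposable ones.

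For $n=2$, Sandomirskiy and Ushchev show that the indecomposable preferences are the linear ones and that the mixture is always unique. They call a domain with this uniqueness property a \emph{simplex domain}. For $n\ge3$, they show that other indecomposable preferences exist. They pose as an open question (their Section 5.2) to describe these preferences explicitly and to decide whether the substitutes form a simplex domain.

Our first theorem (Theorem \ref{thm:main}) addresses both parts. For every $n\ge3$, the substitutes do not form a simplex domain, and the indecomposable preferences are a dense $G_\delta$ subset of the whole domain. It follows that no countable list of continuous parametric families describes them. An explicit dense subset does exist. It consists of \emph{step preferences}, under which the consumer divides her budget into $N$ equal units and moves them between goods one at a time. We do not offer a test of indecomposability for an arbitrary preference.

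Density is a qualitative property, and it leaves room for a short list of types that approximates well. Our second theorem (Theorem \ref{thm:rate}) rules this out. Suppose that mixtures of a fixed list must match every substitutes demand system, with an average error in expenditure shares of at most $\ep$ on a given range of prices. For $n=2$, about $1/\ep$ types are needed. For $n\ge3$, the logarithm of the number of types must be of order $\ep^{-(n-1)}$, even if the types may be arbitrary homothetic preferences. The same order suffices to match each demand system by a \emph{single} type.

Section \ref{sec:model} sets out the model. Section \ref{sec:main} states the results on indecomposable preferences. Section \ref{sec:rate} counts types, and Section \ref{sec:app} applies the count to bidding languages and random-coefficient models. The appendix contains the proofs.

\subsection*{Related Literature}

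The closest work is Sandomirskiy and Ushchev (2024), who build on the aggregation theorem of Eisenberg (1961). We use their framework and their result that linear preferences are indecomposable. They prove more generally that Leontief preferences over linear composite goods are indecomposable among all homothetic preferences. That family does not settle our questions: its only substitutes are linear and its only complements are Leontief. They also examine indecomposability among complements, and we claim no novelty for the two-good case of Proposition \ref{prop:comp}.

That mixtures can approximate an extreme point only if their components can is Milman's theorem. Chang, Narita, and Saito (2022, Lemma 1) use this reduction on the random utility polytope to characterize fully flexible random-coefficient discrete choice models. We use the same reduction in Corollary \ref{cor:dense}.

Dense sets of extreme points are known for convex functions of several variables (Johansen, 1974; Bronshtein, 1978) and in multidimensional screening (Lahr and Niemeyer, 2024). Substitutability confines the kinks of an expenditure function to finitely many directions, so the general-position perturbations that are available for arbitrary convex functions cannot be used here. We instead cut the simplex of expenditure shares into matroid polytopes. Each piece is indecomposable by a theorem of Nguyen (1978), which we reprove in the form we need, and we link the pieces in the manner of Shephard (1963). The underlying facts about submodular functions go back to Edmonds (1970) and Shapley (1971). Up to sign, our functions are L-convex in the sense of Murota (2003).

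For indivisible goods, Balkanski and Paes Leme (2020) and Tran (2021) show that certain natural building blocks do not generate all substitutes valuations. Loho, Padrol, and Poullot (2025) construct many extreme submodular set functions as the number of items grows. We fix the number of goods and bound the accuracy of every possible set of building blocks. Baldwin, Klemperer, and Lock (2024) represent substitutes valuations by simple bids, but allow negative bids, whereas our weights are incomes.

The upper bounds in Theorem \ref{thm:rate} follow from the entropy estimate of Bronshtein (1976). Entropy does not give the lower bounds, since a set with large entropy can be the convex hull of few points. Our proof combines a quantitative form of the indecomposability of the simplex (see Bakaev and Yehudayoff, 2026, for related results on convex bodies) with the volume argument behind Alexandrov's maximum principle (Guti\'errez, 2001).

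\section{Model}\label{sec:model}

\noindent\textbf{Goods and prices:} There are $n\ge2$ goods. Prices are $p\in\R^n_{++}$, and $q_i=\ln p_i$. We write $e_i$ for the unit vectors, $\one=\sum_ie_i$, and $\Delta=\co\{e_1,\dots,e_n\}$. The Euclidean norm is $|\cdot|$, and $t_+=\max\{t,0\}$.

\smallskip\noindent\textbf{Preferences:} A homothetic preference has a nonzero utility function on $\R^n_+$ that is continuous, nondecreasing, concave, and homogeneous of degree one. Equivalently, it has a unit expenditure function $E$ on $\R^n_{++}$ that is positive, concave, and homogeneous of degree one. We normalize $E(\one)=1$ and identify the preference with $F(q)=\ln E(e^{q_1},\dots,e^{q_n})$.

Let $\cH$ be the set of these functions. Expenditure functions are the lower envelopes of nonnegative linear functions. Hence $F\in\cH$ if and only if $F(0)=0$ and for each $q$ there is $s\in\Delta$ with
\begin{equation}\label{eq:support}
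F(q+u)\le F(q)+\ln\sum_is_ie^{u_i}\quad\text{for all }u\in\R^n.
\end{equation}
Every $F\in\cH$ satisfies
\begin{equation}\label{eq:basic}
F(0)=0,\qquad F\text{ is nondecreasing},\qquad F(q+t\one)=F(q)+t\ \text{ for all }t\in\R.
\end{equation}
Any function satisfying \eqref{eq:basic} is $1$-Lipschitz in the maximum norm. By Shephard's lemma, the gradient $\nabla F(q)\in\Delta$, which exists almost everywhere, is the vector of expenditure shares. We give $\cH$ the topology of locally uniform convergence, which is the topology induced by the metric of Sandomirskiy and Ushchev (2024).

\smallskip\noindent\textbf{Substitutes and complements:} Goods are \emph{substitutes} if the share of each good is nondecreasing in the prices of the others. This means that $F$ is supermodular. Goods are \emph{complements} if $F$ is submodular. These two subsets of $\cH$ are denoted by $\cS$ and $\cC$. The set $\cS$ contains the \emph{linear} preferences $\min_i(q_i+\xi_i)-\min_i\xi_i$, where some but not all $\xi_i$ may equal $+\infty$. It also contains the \emph{CES} preferences
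\begin{equation}\label{eq:ces}
F(q)=-\frac1\beta\ln\sum_ia_ie^{-\beta q_i},\qquad \beta>0,\quad a\in\Delta\cap\R^n_{++}.
\end{equation}

\noindent\textbf{Aggregation:} A population with preferences $F_k$ and income fractions $\alpha_k$ has market shares $\sum_k\alpha_k\nabla F_k$. It therefore behaves like one consumer with preference $\sum_k\alpha_kF_k$. The sets $\cH$, $\cS$, and $\cC$ are convex and compact (Lemma \ref{lem:basic}).

\begin{definition}
The \emph{completion} of $\cA\subset\cH$ is its closed convex hull $\cl\co\cA$. Let $\cD\subset\cH$ be closed and convex. A preference $F\in\cD$ is \emph{indecomposable in $\cD$} if $F=(F_1+F_2)/2$ with $F_1,F_2\in\cD$ implies $F_1=F_2$. The set of such preferences is $\ext\cD$.
\end{definition}

\begin{definition}
A \emph{decomposition} of $F\in\cD$ is a Borel probability measure $\mu$ on $\ext\cD$ such that $F(q)=\int G(q)\,d\mu(G)$ for all $q$. The set $\cD$ is a \emph{simplex domain} if each of its elements has exactly one decomposition.
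\end{definition}

We use four classical facts about a metrizable compact convex set $\cD$ in a locally convex space (Phelps, 2001, Sections 1 and 3). The set $\ext\cD$ is a $G_\delta$, that is, a countable intersection of open sets. Its closed convex hull is $\cD$ (Krein--Milman). If $\cl\co\cA=\cD$, then $\ext\cD\subset\cl\cA$ (Milman). Every element of $\cD$ has a decomposition (Choquet).

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{itemize}
\item[(i)] A generic substitutes preference is indecomposable. Formally, $\ext\cS$ is a dense $G_\delta$ subset of $\cS$.
\item[(ii)] The set $\cS$ is not a simplex domain. Moreover, every CES preference \eqref{eq:ces} has more than one decomposition.
\end{itemize}
\end{theorem}

By statement (i), the behavior of any population, however diverse, is arbitrarily close to behavior that only identical consumers can produce. Statement (ii) says that demand need not reveal the population, even if all consumers are known to be indecomposable.

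A small example shows why uniqueness fails. Let $m_A(q)=\min_{i\in A}q_i$, a linear preference. Let $G(q)=(q_1+q_2+q_3-\max\{q_1,q_2,q_3\})/2$, a preference in $\cS$ that splits the budget equally between the two cheapest of the first three goods. Sorting $q_1,q_2,q_3$ shows that
\[
\tfrac13m_{\{1,2\}}+\tfrac13m_{\{1,3\}}+\tfrac13m_{\{2,3\}}=\tfrac13m_{\{1,2,3\}}+\tfrac23G.
\]
The left side is one decomposition. Decomposing $G$ on the right gives another, with an atom at $m_{\{1,2,3\}}$. This identity is the classical fact that a regular hexagon is both a sum of three segments and a sum of a triangle and its reflection.

\begin{corollary}\label{cor:dense}
Let $n\ge3$.
\begin{itemize}
\item[(i)] The completion of $\cA\subset\cS$ equals $\cS$ if and only if $\cA$ is dense in $\cS$.
\item[(ii)] The set $\ext\cS$ is not a countable union of compact sets. In particular, it is not a union of countably many families, each parametrized continuously by an open or closed subset of a Euclidean space.
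\end{itemize}
\end{corollary}

Both statements fail for $n=2$, where $\ext\cS$ is the compact one-parameter family of linear preferences.

\subsection{Step Preferences and Indecomposability}

We prove Theorem \ref{thm:main}(i) by construction. Every $F\in\cS$ is concave (Lemma \ref{lem:basic}), and its superdifferential $\partial F(q)\subset\Delta$ is the set of optimal share vectors at $q$. Call $F$ \emph{polyhedral} if it is the minimum of finitely many affine functions. For a positive integer $N$, let $\Delta_N=\Delta\cap N^{-1}\Z^n$.

\begin{definition}\label{def:step}
A polyhedral $F\in\cS$ is an \emph{$N$-step preference} if
\begin{itemize}
\item[(a)] $\nabla F(q)\in\Delta_N$ wherever the gradient exists;
\item[(b)] at each $q$, any two elements of $\partial F(q)$ differ by at most $1/N$ in every coordinate;
\item[(c)] $F(q)-\min_iq_i$ is bounded.
\end{itemize}
A \emph{step preference} is an $N$-step preference for some $N$.
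\end{definition}

Under (a) and (b), the budget consists of $N$ units, and no share ever jumps by more than one unit. Under (c), a good that is cheap enough receives the whole budget.

\begin{proposition}\label{prop:step}
The step preferences are dense in $\cS$. If $n\ge3$, every step preference is indecomposable in $\cS$.
\end{proposition}

For example, let $c_1,\dots,c_n$ be strictly convex functions on $[0,1]$. By Lemma \ref{lem:refine},
\begin{equation}\label{eq:example}
F(q)=\min_{z\in\Delta_N}\Big\{z\cdot q+\sum_ic_i(z_i)\Big\}
\end{equation}
is a step preference up to an additive constant. With $c_i(t)=\beta^{-1}t\ln(t/a_i)$, these indecomposable preferences converge to the CES preference \eqref{eq:ces} as $N\to\infty$.

The role of the third good is geometric. The sets $\partial F(q)$ tile $\Delta$. On each tile, the shares of any component of $F$ must be a rescaled and translated copy of the shares of $F$. For $n\ge3$, neighboring tiles have an edge in common, so their scale factors agree. For $n=2$, they meet in one point, and the factors are free.

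\begin{remark}
Indecomposability does not require jumps in demand. The set of $F\in\cS$ with two supergradients at distance at least $1/m$ at some point of $[-m,m]^n$ is closed. It is nowhere dense because smooth preferences are dense. By Theorem \ref{thm:main} and Baire's theorem, for $n\ge3$ a generic $F\in\cS$ is both indecomposable and continuously differentiable.
\end{remark}

\subsection{Additional Result for Complements}

Complements have continuous demand, so the preceding construction is unavailable. A different argument gives a stronger conclusion.

\begin{proposition}\label{prop:comp}
Let $n\ge2$. There is a dense $G_\delta$ subset of $\cC$ whose elements are indecomposable in $\cH$, and hence in $\cC$. Consequently, both statements of Corollary \ref{cor:dense} hold for $\cC$.
\end{proposition}

\section{Measuring the Number of Types}\label{sec:rate}

We now restrict attention to a bounded range of prices. Take good $n$ as numeraire, and fix a closed cube $Q\subset\R^{n-1}$ of logarithmic relative prices, with volume $|Q|>0$. The average error in expenditure shares is
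\[
\dist(F,G)=\frac1{|Q|}\int_Q\|\nabla F(x,0)-\nabla G(x,0)\|_1\,dx.
\]

\begin{definition}
A finite set $\cA\subset\cH$ of \emph{types} \emph{$\ep$-generates} $\cD$ if for every $F\in\cD$ there is $G\in\co\cA$ with $\dist(F,G)\le\ep$. Let $T(\cD,\ep)$ be the smallest size of a set $\cA\subset\cD$ that $\ep$-generates $\cD$.
\end{definition}

\begin{theorem}\label{thm:rate}
There are positive constants $c,C,\ep_0$, depending only on $n$ and $Q$, such that the following statements hold for $0<\ep<\ep_0$.
\begin{itemize}
\item[(i)] If $n=2$, then $c/\ep\le T(\cS,\ep)\le C/\ep$.
\item[(ii)] If $n\ge3$, then
\[
c\,\ep^{-(n-1)}\le\ln T(\cS,\ep)\le C\,\ep^{-(n-1)}.
\]
Moreover, every $\cA\subset\cH$ that $\ep$-generates $\cS$ satisfies $\ln|\cA|\ge c\,\ep^{-(n-1)}$.
\item[(iii)] If $n\ge2$, then $c\,\ep^{-(n-1)}\le\ln T(\cC,\ep)\le C\,\ep^{-(n-1)}$.
\end{itemize}
The upper bounds in (ii) and (iii) hold without mixing: the types can be chosen so that every preference in the domain is within $\ep$ of one of them.
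\end{theorem}

In cases (ii) and (iii), aggregation can therefore improve only the constant in the exponent. Since $Q$ may be any cube, the obstruction is present in every range of prices.

The main part is the lower bound in (ii). We divide $Q$ into about $\ep^{-(n-1)}$ cells. In each cell we choose one of $K$ sites, and there we give the target a small kink at which all $n$ goods are tied. A mixture that imitates the target must contain one type that has approximate kinks at a fixed fraction of the chosen sites. Each such kink uses up volume in the space of gradients, so a type can have only boundedly many of them per cell on average. When $K$ is large, one type is therefore useful for only an exponentially small fraction of the targets.

\begin{remark}\label{rem:index}
If the error is measured on the price index, by $\max_{x\in Q}|F(x,0)-G(x,0)|$, then (ii) and (iii) hold with $\ep^{-(n-1)/2}$ in place of $\ep^{-(n-1)}$. See Section \ref{sec:upper}.
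\end{remark}

\section{Application to Bidding Languages and Random Coefficients}\label{sec:app}

A bidding language with messages of $b$ bits offers at most $2^b$ types. Suppose that combinations of bids must express every substitutes preference within $\ep$. By Theorem \ref{thm:rate}, the optimal message length is $\log_2(1/\ep)+O(1)$ for two goods. For $n\ge3$, it is of order $\ep^{-(n-1)}$. A single bid must then be as long, up to a constant factor, as a description of the aggregate preference itself.

The theorem also limits models with a continuum of types. A \emph{random-coefficient model} is a family $\{F_\theta\mid\theta\in[0,1]^k\}\subset\cH$. Its market shares are $\int\nabla F_\theta\,d\mu(\theta)$, where the probability measure $\mu$ is unrestricted.

\begin{corollary}\label{cor:rc}
Let $n\ge3$ and $0<\ep<\ep_0/2$. Suppose that $\dist(F_\theta,F_{\theta'})\le L\|\theta-\theta'\|_\infty$ for all $\theta,\theta'$. If the model matches the shares of every $F\in\cS$ within $\ep$, then
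\[
k\ln(1+L/\ep)\ge c\,(2\ep)^{-(n-1)}.
\]
\end{corollary}

Thus a nonparametric mixing distribution cannot compensate for a small number of coefficients, whatever the functional form of the types.

\appendix
\section*{Appendix: Proofs}

Let $d=n-1$. A function of $x\in\R^d$ is also regarded as a function of $q$ through $x=(q_1-q_n,\dots,q_d-q_n)$. We write $D$ for the gradient in $x$, and $DF$ for the gradient of $F(x,0)$. Open balls in $\R^d$ are denoted by $B(a,r)$. Fix a smooth $\chi:\R^d\to[0,1]$ that has compact support in $B(0,1)$ and equals one on $B(0,1/2)$.

For $s\in\Delta$, let $\Lambda(s)=\operatorname{diag}(s)-ss^\top$, so that $0\preceq\Lambda(s)\preceq I$. For smooth $F$ satisfying \eqref{eq:basic}, let $W_F=\Lambda(\nabla F)-\nabla^2F$. Note that $W_F\one=0$.

\begin{lemma}\label{lem:basic}
(1) The sets $\cH$, $\cS$, and $\cC$ are convex and compact, and smooth functions are dense in each. (2) If $F\in\cH$, then $F-|\cdot|^2/2$ is concave. (3) A supermodular function satisfying \eqref{eq:basic} is concave and belongs to $\cS$. Every $F\in\cC$ is convex. (4) A smooth function satisfying \eqref{eq:basic} belongs to $\cH$ if and only if $W_F\succeq0$ everywhere.
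\end{lemma}

\begin{proof}
(1) Condition \eqref{eq:support} is preserved by limits, and by averages because the logarithm is concave. So are supermodularity and submodularity. Compactness follows from the Arzel\`a--Ascoli theorem. A normalized mollification of $F$ is an average of the functions $F(\cdot+y)-F(y)$, so it stays in the same set.

(2) The function $u\mapsto\ln\sum_is_ie^{u_i}$ has Hessian at most $I$. Hence \eqref{eq:support} gives $F(q+u)\le F(q)+s\cdot u+|u|^2/2$. Thus $F-|\cdot|^2/2$ has a supergradient at every point.

(3) After mollifying, we may suppose that $F$ is smooth. The rows of $\nabla^2F$ sum to zero, so
\[
u^\top\nabla^2F\,u=-\sum_{i<j}(\partial_i\partial_jF)(u_i-u_j)^2.
\]
This gives both concavity and convexity as claimed. In the concave case, any supergradient $s$ lies in $\Delta$, and $s\cdot u\le\ln\sum_is_ie^{u_i}$ yields \eqref{eq:support}.

(4) Differentiation gives $p_ip_j\,\partial_i\partial_jE/E=-(W_F)_{ij}$.
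\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:dense}, and Proposition \ref{prop:step}}

We need four lemmas. The first records standard properties of base polytopes.

\begin{lemma}\label{lem:base}
Let $G\in\cS$ be polyhedral and $y\in\R^n$. (1) Every edge of $\partial G(y)$ is parallel to some $e_i-e_j$. (2) If $G$ satisfies (a) of Definition \ref{def:step} and $z\in\partial G(y)\setminus\Delta_N$, then there are $i\ne j$ with $Nz_i,Nz_j\notin\Z$ such that $z\pm t(e_i-e_j)\in\partial G(y)$ for all small $t>0$.
\end{lemma}

The next two lemmas produce step preferences. One makes the shares rational, and the other breaks large jumps into steps.

\begin{lemma}\label{lem:rational}
The polyhedral elements of $\cS$ that satisfy (c), and (a) for some $N$, are dense in $\cS$.
\end{lemma}

\begin{lemma}\label{lem:refine}
Let $G\in\cS$ be polyhedral and satisfy (a) and (c). Given strictly convex functions $c_i$ on $[0,1]$, define
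\[
\varphi_i(t)=\min_{k\in\{0,\dots,N\}}\{kt/N+c_i(k/N)\},\qquad
G^*(q)=\max_{y\in\R^n}\Big\{G(y)+\sum_i\varphi_i(q_i-y_i)\Big\}.
\]
Then $G^*-G^*(0)$ is an $N$-step preference, and $|G^*-G|\le\sum_i\sup|c_i|$. If $G(q)=\min_iq_i$, then $G^*$ is given by \eqref{eq:example}.
\end{lemma}

\begin{lemma}\label{lem:rigid}
If $n\ge3$, every step preference belongs to $\ext\cS$.
\end{lemma}

We use Topkis's preservation theorem twice: if $f(y,q)$ is supermodular on a sublattice of a product of lattices, then its maximum over $y$, when finite, is supermodular in $q$ (Topkis, 1998, Theorem 2.7.6).

\subsection{Proofs of Proposition \ref{prop:step}, Theorem \ref{thm:main}(i), and Corollary \ref{cor:dense}}

Apply Lemma \ref{lem:refine} with $c_i(t)=ht^2$ and let $h\downarrow0$. Together with Lemma \ref{lem:rational}, this shows that step preferences are dense. Lemma \ref{lem:rigid} completes Proposition \ref{prop:step}. Theorem \ref{thm:main}(i) follows because $\ext\cS$ is a $G_\delta$.

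If $\cl\co\cA=\cS$, then Milman's theorem gives $\cl\cA\supset\cl\ext\cS=\cS$. The converse is immediate. This proves Corollary \ref{cor:dense}(i).

Decomposable preferences are dense, since $(1-t)F+tG$ is decomposable for $G\ne F$ and $0<t<1$. Hence every compact subset of $\ext\cS$ is nowhere dense in $\cS$. By Baire's theorem, countably many such sets cannot cover a dense $G_\delta$. This proves Corollary \ref{cor:dense}(ii).\qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

Let $F$ be given by \eqref{eq:ces}. Take independent standard exponential variables $Z_i$, and set $\xi_i=\beta^{-1}\ln(Z_i/a_i)$. The variable $\min_iZ_ie^{\beta q_i}/a_i$ is exponential with rate $\sum_ia_ie^{-\beta q_i}$. Therefore
\[
F(q)=\mathbf E\big[\min_i(q_i+\xi_i)-\min_i\xi_i\big].
\]
Linear preferences are indecomposable (Sandomirskiy and Ushchev, 2024, Proposition 9), so this is a decomposition. The share of good 1 in the integrand is $\prod_{j\ne1}1\{q_j+\xi_j>q_1+\xi_1\}$. Hence every mixture $G$ of such linear preferences satisfies $\partial_1\partial_2\partial_3G\ge0$ in the sense of distributions.

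Now let $P_k(q)=k^{-5/2}\chi(x)\sin(k(q_1+q_2-2q_3))$. It is invariant under translation by $\one$, vanishes at $0$, and its first and second derivatives tend to zero uniformly as $k\to\infty$. On its support, the first derivatives and the cross derivatives of $F$ are bounded below by a positive constant. Thus $F\pm P_k\in\cS$ for large $k$, by Lemma \ref{lem:basic}(3). Also, for large $k$,
\[
\partial_1\partial_2\partial_3(F-P_k)(0)=\partial_1\partial_2\partial_3F(0)-2k^{1/2}<0.
\]
So no decomposition of $F-P_k$ is concentrated on the linear preferences above. The average of decompositions of $F+P_k$ and $F-P_k$ is then a second decomposition of $F$.\qed

\subsection{Proof of Lemma \ref{lem:base}}

Let $\Gamma(u)=\min_{z\in\partial G(y)}z\cdot u$ be the directional derivative of $G$ at $y$. It is supermodular, as a limit of the functions $(G(y+tu)-G(y))/t$. For a set $A$ of goods, write $v(A)=\Gamma(\sum_{i\in A}e_i)$ and $z(A)=\sum_{i\in A}z_i$. We claim that
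\[
\Gamma(u)\le\min_iu_i+\int_{\min_iu_i}^{\max_iu_i}v(\{i\mid u_i>t\})\,dt.
\]
Equality holds if the coordinates of $u$ take at most two values. Otherwise, let $t$ be an intermediate value of a coordinate. Then $\Gamma(u)+t\le\Gamma(u\wedge t\one)+\Gamma(u\vee t\one)$, and the claim follows by induction on the number of values.

If $z\in\Delta$ and $z(A)\ge v(A)$ for all $A$, the right side is at most $z\cdot u$. Since $v\ge0$, we conclude that
\[
\partial G(y)=\{z\in\R^n\mid z\cdot\one=1,\ z(A)\ge v(A)\text{ for all }A\}.
\]

Fix $z\in\partial G(y)$, and call $A$ \emph{tight} if $z(A)=v(A)$. By supermodularity of $v$, tight sets are closed under union and intersection. Put two goods in the same \emph{class} if no tight set separates them. Every tight set is a union of classes, and every class is the difference of two nested tight sets. Hence $z\pm tw\in\partial G(y)$ for small $t$ if and only if $w$ sums to zero on each class. The space of such $w$ is spanned by vectors $e_i-e_j$. Taking $z$ in the relative interior of an edge proves (1).

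The vertices of $\partial G(y)$ are gradients of $G$. Under (a), therefore, $Nv$ is integer valued, and $Nz$ has an integer sum on each class. A class that contains one non-integer coordinate of $Nz$ contains another. This proves (2).\qed

\subsection{Proof of Lemma \ref{lem:rational}}

Fix $F\in\cS$ and a positive integer $R$, and let $h=1/R$. Define the sublattice
\[
Y=\{y\in h\Z^n\mid y_i-y_j\le R\text{ for all }i,j\}.
\]

\step{1} \emph{Rounding.} Consider the nondecreasing supermodular functions $f:Y\to\R$ with $f(0)=0$ and $f(y+h\one)=f(y)+h$. Each is determined by its values at the finitely many $y\in Y$ with $\min_iy_i=0$. In terms of these values, the requirements are linear inequalities with bounded integer coefficients and with constants in $h\Z$. The restriction of $F$ satisfies them. Only finitely many coefficient vectors occur, and for each we keep the most restrictive constant. The solutions thus form a rational polyhedron, in which rational points are dense. Choose a rational solution $f$ with $|f-F|\le h$ on $Y$. Choose $N$ so that all its values lie in $(h/N)\Z$.

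\step{2} \emph{Extension.} For $w\in h\Z^n$, let $\bar f(w)=\max\{f(y)\mid y\in Y,\ y\le w\}$. This function extends $f$, is nondecreasing, and satisfies $\bar f(w+h\one)=\bar f(w)+h$. It is supermodular by Topkis's theorem. The point $(\min_iw_i)\one$ is feasible, and every feasible $y$ has $\max_iy_i\le\min_iw_i+R$. Hence $0\le\bar f(w)-\min_iw_i\le R$.

\step{3} \emph{Interpolation.} With the floor taken coordinatewise, define
\[
G(q)=\int_0^1\bar f\big(h\lfloor q/h+t\one\rfloor\big)\,dt.
\]
The integrand is nondecreasing and supermodular in $q$, because the floor commutes with $\wedge$ and $\vee$. It increases by $h$ when $t$ increases by one, which gives $G(q+a\one)=G(q)+a$. Also $G(0)=0$. By Lemma \ref{lem:basic}(3), $G$ is concave and belongs to $\cS$. Step 2 gives (c).

Near any $q$ for which the coordinates of $q/h$ have distinct nonzero fractional parts, $G$ is affine. Its partial derivatives there have the form $(\bar f(w+he_i)-\bar f(w))/h$, so its gradient lies in the finite set $\Delta_N$. Two supporting affine functions with the same gradient coincide. Hence $G$ is polyhedral and satisfies (a).

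Finally, suppose that $\max_iq_i-\min_iq_i\le R$. Then $h\lfloor q/h+t\one\rfloor$ lies in $Y$ and is within $h$ of $q$ in the maximum norm. So $|G(q)-F(q)|\le2h$. Let $R\to\infty$.\qed

\subsection{Proof of Lemma \ref{lem:refine}}

By \eqref{eq:basic}, $G(y)\le G(q)+\sum_i(y_i-q_i)_+$, with equality at $y=q$. Moreover, $|\varphi_i(t)-\min\{t,0\}|\le\sup|c_i|$. These two facts give the bound on $|G^*-G|$, and hence (c). The maximum defining $G^*$ is a linear program with a finite value. It is therefore attained, and $G^*$ is polyhedral.

Each $\varphi_i$ is nondecreasing and concave, so $\varphi_i(q_i-y_i)$ is nondecreasing in $q_i$ and supermodular in $(y_i,q_i)$. Thus $G^*$ is nondecreasing, and it is supermodular by Topkis's theorem. Replacing $y$ by $y+t\one$ shows that $G^*(q+t\one)=G^*(q)+t$. Hence $G^*-G^*(0)\in\cS$.

Let $y$ be a maximizer at $q$, and let $u=q-y$. A vector $z$ lies in $\partial G^*(q)$ if and only if, for all $y'$ and $u'$,
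\[
G(y')+\sum_i\varphi_i(u_i')\le G(y)+\sum_i\varphi_i(u_i)+z\cdot(y'-y)+z\cdot(u'-u).
\]
Therefore
\begin{equation}\label{eq:box}
\partial G^*(q)=\partial G(y)\cap\prod_i\partial\varphi_i(u_i).
\end{equation}
By strict convexity of $c_i$, each $\partial\varphi_i(u_i)$ is a point $k/N$ or an interval $[k/N,(k+1)/N]$. This proves (b).

Suppose that $\partial G^*(q)=\{z\}$ with $z\notin\Delta_N$. Take $i,j$ from Lemma \ref{lem:base}(2). Then $z_i$ and $z_j$ are interior to their intervals. So $z\pm t(e_i-e_j)$ lies in the right side of \eqref{eq:box} for small $t$, a contradiction. This proves (a).

Now let $G(q)=\min_iq_i$. For every $z\in\Delta_N$, we have $G(y)\le z\cdot y$ and $\varphi_i(u_i)\le z_iu_i+c_i(z_i)$. By (a) and \eqref{eq:box}, all these inequalities are equalities for $z=\nabla G^*(q)$. Hence $G^*$ equals \eqref{eq:example} almost everywhere, and by continuity everywhere.\qed

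\subsection{Proof of Lemma \ref{lem:rigid}}

Let $F$ be an $N$-step preference, and suppose that $F=(F_1+F_2)/2$ with $F_1,F_2\in\cS$. Let $Z\subset\Delta_N$ be the set of gradients of $F$. For $z\in Z$, the set $U_z=\{q\mid z\in\partial F(q)\}$ is a polyhedron with nonempty interior on which $F$ is affine. Since $F_1$ and $F_2$ are concave, both are affine on $U_z$. Denote their gradients there by $\Phi_1(z),\Phi_2(z)\in\Delta$, so that $\Phi_1(z)+\Phi_2(z)=2z$.

Put $Z(q)=Z\cap\partial F(q)$. Then $\partial F(q)=\co Z(q)$. By (a) and (b), $Z(q)$ consists of vertices of a cube with side $1/N$. It is therefore exactly the vertex set of $\partial F(q)$.

\step{1} \emph{If $z\in Z(q)$ minimizes a linear function on $\partial F(q)$, then $\Phi_1(z)$ minimizes it on $\partial F_1(q)$.}

The affine function that agrees with $F_k$ on $U_z$ lies above $F_k$ and touches it at $q$. So $\Phi_k(z)\in\partial F_k(q)$. If some $z'\in\partial F_1(q)$ had a smaller value than $\Phi_1(z)$, then $(z'+\Phi_2(z))/2\in\partial F(q)$ would have a smaller value than $z$.

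\step{2} \emph{If $\partial F(q)$ has dimension $n-1$, there are $\lambda_q\in\R$ and $b_q\in\R^n$ with $\Phi_1(z)=\lambda_qz+b_q$ on $Z(q)$.}

Let $w_i$ be the maximum minus the minimum of coordinate $i$ on $\partial F_1(q)$. Take an edge $[z,z']$ of $\partial F(q)$. By Lemma \ref{lem:base}(1), $z-z'=(e_i-e_j)/N$ for some $i\ne j$. The vectors $u$ whose minimum on $\partial F(q)$ is attained along this edge span $(e_i-e_j)^\perp$. By Step 1, all of them are orthogonal to $\Phi_1(z)-\Phi_1(z')$. Hence $\Phi_1(z)-\Phi_1(z')=t(e_i-e_j)$ for some $t$.

By (b), $z$ maximizes coordinate $i$ on $\partial F(q)$ and $z'$ minimizes it. Step 1 gives $t=w_i$. For coordinate $j$ the roles are reversed, and $t=w_j$. The edge directions span $\one^\perp$, so the pairs $\{i,j\}$ that arise form a connected graph on the goods. All $w_i$ thus equal a common number $w$, and $\Phi_1(z)-\Phi_1(z')=Nw(z-z')$ along every edge. The claim follows because the graph of a polytope is connected.

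\step{3} \emph{$F_1=F$.}

By (c), $\min_{z\in Z}z\cdot q=\lim_{t\to\infty}F(tq)/t=\min_iq_i$. Hence $\co Z=\Delta$, and each $e_i$ belongs to $Z$. Write $F(q)=\min_{z\in Z}\{z\cdot q+\eta_z\}$. The sets $\partial F(q)$ are the projections of the lower faces of $\co\{(z,\eta_z)\mid z\in Z\}$. They form a polyhedral subdivision of $\Delta$ with vertex set $Z$.

Any two cells of dimension $n-1$ are joined by a chain of such cells in which consecutive ones share a facet. A facet has dimension $n-2\ge1$, so it has two distinct vertices. Consecutive cells therefore have the same pair $(\lambda_q,b_q)$. It follows that $\Phi_1(z)=\lambda z+b$ on all of $Z$.

The vertex $e_i$ of $\Delta$ is the midpoint of $\Phi_1(e_i),\Phi_2(e_i)\in\Delta$, so $\Phi_1(e_i)=e_i$ for every $i$. Thus $\lambda=1$ and $b=0$. The functions $F_1$ and $F$ have the same gradient almost everywhere and agree at $0$, so they are equal.\qed

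\section{Proof of Proposition \ref{prop:comp}}

Suppose that $F\in\cC$ equals $(F_1+F_2)/2$ with $F_1,F_2\in\cH$. By Lemma \ref{lem:basic}, $F_1-|\cdot|^2/2$ is concave, and $F_1+|\cdot|^2/2=2F-(F_2-|\cdot|^2/2)$ is convex. Hence $F_1$ is continuously differentiable, and so is $F_2$.

For $q^0\in\R^n$ and a positive integer $m$, let $\mathcal B(q^0,m)$ be the set of $F\in\cC$ that can be written in this way with $|\nabla F_1(q^0)-\nabla F_2(q^0)|\ge1/m$. This set is closed. Indeed, $\cH$ is compact, and gradients converge when differentiable convex functions converge to a differentiable limit (Rockafellar, 1970, Theorem 25.7). We show that it is nowhere dense.

\step{1} \emph{If $F\in\mathcal B(q^0,m)$ is smooth, then $W_F(q^0)$ has operator norm at least $1/(4m^2)$.}

Let $s^k=\nabla F_k(q^0)$ and $w=(s^1-s^2)/2$. Average the inequalities \eqref{eq:support} for $F_1$ and $F_2$, and compare second derivatives at $u=0$. This gives
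\[
\nabla^2F(q^0)\preceq\tfrac12\Lambda(s^1)+\tfrac12\Lambda(s^2)=\Lambda(\nabla F(q^0))-ww^\top.
\]
Thus $W_F(q^0)\succeq ww^\top$.

\medskip
Call a smooth $F\in\cC$ \emph{strict} if, everywhere, its first derivatives are positive, its cross derivatives are negative, and $W_F$ is positive definite on $\one^\perp$.

\step{2} \emph{Strict preferences are dense in $\cC$.}

The function $F^c(q)=2\ln(\frac1n\sum_ie^{q_i/2})$ is strict, because $\nabla^2F^c=W_{F^c}=\Lambda(\nabla F^c)/2$. Let $F\in\cC$ be smooth and $0<t<1$. Since $\Lambda$ is concave in the semidefinite order, $W_{(1-t)F+tF^c}\succeq(1-t)W_F+tW_{F^c}$. So $(1-t)F+tF^c$ is strict.

\step{3} \emph{Every strict $F$ is a limit of elements of $\cC\setminus\mathcal B(q^0,m)$.}

Let $A=W_F(q^0)$, and fix $\gamma\in(0,1)$ with $\gamma\|A\|<1/(4m^2)$. Given $\tau>0$, take a smooth $\zeta:[0,\infty)\to[0,1]$ that equals one near $0$, vanishes on $[\tau,\infty)$, and satisfies $|t\zeta'(t)|+|t^2\zeta''(t)|\le\tau$. A fixed smooth step function of $\ln(t/\tau)/L$, with $L$ large, has these properties. Let $u$ be the orthogonal projection of $q-q^0$ on $\one^\perp$, and put
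\[
\lambda(q)=(1-\gamma)\zeta(|u|),\qquad P(q)=\tfrac12\lambda(q)\,u^\top Au,\qquad G=F+P-P(0).
\]
Then $\nabla P=O(\tau)$ and $\nabla^2P=\lambda A+O(\tau)$. As $\tau\to0$, uniformly on $\{|u|\le\tau\}$, we have $\nabla G=\nabla F(q^0)+o(1)$ and
\[
\nabla^2G=(1-\lambda)\nabla^2F(q^0)+\lambda\Lambda(\nabla F(q^0))+o(1),\qquad W_G=(1-\lambda)A+o(1).
\]
Both $\nabla^2F(q^0)$ and $\Lambda(\nabla F(q^0))$ have negative off-diagonal entries. Also $1-\lambda\ge\gamma$ and $W_G\one=0$. Outside $\{|u|\le\tau\}$, $G$ has the same derivatives as $F$. Hence $G\in\cC$ for small $\tau$, by Lemma \ref{lem:basic}(4). Since $W_G(q^0)=\gamma A$, Step 1 shows that $G\notin\mathcal B(q^0,m)$. Finally, $G\to F$ as $\tau\to0$.

\medskip
Remove from $\cC$ the sets $\mathcal B(q^0,m)$ for all rational $q^0$ and all $m$. By Baire's theorem, a dense $G_\delta$ remains. For $F$ in it, any $F_1,F_2$ as above have equal gradients on a dense set, so $F_1=F_2$. The proof of Corollary \ref{cor:dense} now applies to $\cC$ without change.\qed

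\section{Proofs of Theorem \ref{thm:rate} and Corollary \ref{cor:rc}}

For $F\in\cH$, let $g_F(x)=|x|^2/2-F(x,0)$. By Lemma \ref{lem:basic}(2), $g_F$ is convex on $\R^d$. Its subgradients on $Q$ have norm at most $R_0=1+\max_{x\in Q}|x|$. The map $F\mapsto g_F$ preserves convex combinations.

Let $\psi(x)=\max\{x_1,\dots,x_d,0\}$. The following lemma provides a linear test for a kink shaped like $\psi$, and bounds the total score that one consumer can obtain.

\begin{lemma}\label{lem:test}
There are a constant $C_0$, depending only on $n$, and linear functionals $\lambda_{a,r}$ on the locally Lipschitz functions on $\R^d$, for $a\in\R^d$ and $r>0$, with the following properties.
\begin{itemize}
\item[(1)] $\lambda_{a,r}(\psi(\cdot-a))\ge1/(2n)$.
\item[(2)] $|\lambda_{a,r}(g)|\le C_0r^{-d}\int_{B(a,nr)}|Dg-z|\,dx$ for every $g$ and every $z\in\R^d$.
\item[(3)] If the balls $B(a,nr)$, for $a$ in a finite set, are disjoint and contained in $Q$, then
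\[
\sum_a\big(\lambda_{a,r}(g_F)\big)_+^d\le(\sqrt d\,R_0)^d\quad\text{for every }F\in\cH.
\]
\end{itemize}
\end{lemma}

The bound in (3) depends neither on $r$ nor on the number of balls.

\subsection{Proof of the Lower Bound in Theorem \ref{thm:rate}(ii)}

Here $d\ge2$. Divide $Q$ into $M=m^d$ equal cubes, called cells, and denote their side by $4\delta$. Thus $|Q|=M(4\delta)^d$. The integer $m$ is chosen at the end, and no constant below depends on it.

Fix $K$ distinct points of $(-1,1)^d$, where $K$ is specified in Step 2. Scale them by $\delta$ and translate them to the center of each cell. This gives $K$ \emph{sites} per cell. For each site $a$, the ball $B(a,\delta)$ lies in its cell. A \emph{selection} $\omega$ is a set consisting of one site from each cell.

\step{1} \emph{The targets.} Let $F^s(q)=-\ln(\frac1n\sum_ie^{-q_i})$, and define
\[
P_a(x)=\delta\,\chi\Big(\frac{x-a}\delta\Big)\psi(x-a),\qquad
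F_\omega=F^s-\kappa\sum_{a\in\omega}\big(P_a-P_a(0)\big).
\]
We claim that $F_\omega\in\cS$ for a constant $\kappa>0$ that depends only on $n$ and $Q$.

With $a_n=0$, the function $\psi(x-a)=\max_i(q_i-a_i)-q_n$ is submodular in $q$. On $B(a,\delta)$ it is bounded by $\delta$, and its first derivatives are bounded by one. The product rule for distributions therefore gives, for derivatives in $q$ and $i\ne j$,
\[
|\partial_iP_a|\le C',\qquad\partial_i\partial_jP_a\le C',
\]
where $C'$ depends only on $n$ and $Q$. The supports of the $P_a$, $a\in\omega$, are disjoint subsets of $Q$. On $Q$, the shares $s_i=\partial_iF^s$ and the cross derivatives $\partial_i\partial_jF^s=s_is_j$ are bounded below by a positive constant. So $F_\omega$ is nondecreasing and supermodular for small $\kappa$. Lemma \ref{lem:basic}(3) proves the claim.

\step{2} \emph{The constants.} Define, in this order,
\[
\gamma=\frac\kappa{8n},\qquad b=\frac{(4\sqrt d\,R_0)^d}{\gamma^d|Q|},\qquad\theta=b^{-1/(d-1)},\qquad K=\lceil4b/\theta\rceil.
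\]
The gradient of $g_{F^s}$ is $2$-Lipschitz. By Lemma \ref{lem:test}(2), $|\lambda_{a,r}(g_{F^s})|\le C_1r$, where $C_1$ depends only on $n$. Put $r=\rho\delta$. Choose the constant $\rho>0$ so small that $n\rho\le1/2$, that $C_1\rho\le\gamma$, and that the balls $B(a,nr)$ around all $KM$ sites are disjoint. Write $\lambda_a=\lambda_{a,r}$.

For $a\in\omega$, the function $g_{F_\omega}$ equals $g_{F^s}+\kappa\delta\psi(\cdot-a)$ plus a constant on $B(a,nr)$. By Lemma \ref{lem:test}(1) and (2),
\begin{equation}\label{eq:target}
\lambda_a(g_{F_\omega})\ge4\gamma\delta-C_1r\ge3\gamma\delta.
\end{equation}
Say that $F\in\cH$ \emph{serves} $\omega$ if $\sum_{a\in\omega}\lambda_a(g_F)\ge2\gamma\delta M$. Let $C_2=C_0(4/\rho)^d$.

\step{3} \emph{If $\cA\subset\cH$ $\ep$-generates $\cS$ and $\ep\le\gamma\delta/C_2$, then every selection is served by some $F\in\cA$.}

Take $G\in\co\cA$ with $\dist(G,F_\omega)\le\ep$. By Lemma \ref{lem:test}(2),
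\[
\sum_{a\in\omega}|\lambda_a(g_G-g_{F_\omega})|\le C_0r^{-d}|Q|\ep=C_2M\ep\le\gamma\delta M.
\]
By \eqref{eq:target}, $G$ serves $\omega$. By linearity, so does some element of $\cA$.

\step{4} \emph{Each $F\in\cH$ serves at most a fraction $e^{-\theta M/2}$ of the selections.}

Let $y_a=(\lambda_a(g_F))_+/(\gamma\delta)$. By Lemma \ref{lem:test}(3), $\sum_ay_a^d\le bM$, where the sum runs over all sites. Call $a$ \emph{marked} if $y_a\ge1$. At most $bM$ sites are marked. Let $X(\omega)$ be the number of marked sites in $\omega$.

If $F$ serves $\omega$, then $\sum_{a\in\omega}y_a\ge2M$, and the unmarked sites contribute at most $M$. H\"older's inequality gives
\[
M\le\sum_{a\in\omega\text{ marked}}y_a\le X(\omega)^{1-1/d}(bM)^{1/d}.
\]
Since $d\ge2$, this means that $X(\omega)\ge\theta M$.

Now draw $\omega$ uniformly at random. Then $X$ is a sum of $M$ independent indicators, with $\mathbf EX\le bM/K\le\theta M/4$. Hence $\mathbf Ee^X\le e^{(e-1)\mathbf EX}\le e^{\theta M/2}$. Markov's inequality gives $\Pr(X\ge\theta M)\le e^{-\theta M/2}$.

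\medskip
Steps 3 and 4 imply that $\ln|\cA|\ge\theta m^d/2$ whenever $\ep\le\gamma\delta/C_2$. For small $\ep$, the largest $m$ that satisfies this condition is at least a constant times $1/\ep$.\qed

\subsection{Proof of Lemma \ref{lem:test}}

In $\R^d$, let $v_i=-e_i$ for $i\le d$, and let $v_n=(1,\dots,1)$. These points sum to zero. Let $V$ be the simplex they span, and let $V_i=\co(\{0\}\cup\{v_j\mid j\ne i\})$. The barycenter of $V_i$ is $-v_i/n$. Define
\[
J(g)=\frac1n\sum_jg(v_j)-g(0),\qquad J_i(g)=\frac1n\Big(g(0)+\sum_{j\ne i}g(v_j)\Big)-g(-v_i/n),
\]
and let $\ell=J-n\sum_iJ_i$. The functional $\ell$ vanishes on affine functions. Direct evaluation gives $J(\psi)=1/n$ and $J_i(\psi)=0$. By continuity, there is $\tau\in(0,1)$ such that $\ell(\psi(y+\cdot))\ge1/(2n)$ for $|y|\le\tau$. Define
\[
\lambda_{a,r}(g)=\frac1{|B(0,\tau)|}\int_{B(0,\tau)}\ell\Big(x\mapsto\frac1rg\big(a+r(y+x)\big)\Big)\,dy.
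\]
Property (1) holds because $\psi$ is positively homogeneous.

The functional $\lambda_{0,1}$ is integration against a bounded function supported in $B(0,n)$, since $\sqrt d+\tau<n$. It vanishes on affine functions. The Poincar\'e inequality in $L^1(B(0,n))$, applied to $g(x)-z\cdot x$, gives (2) for $a=0$ and $r=1$. The general case follows by a change of variables. We prove (3) in two steps.

\step{1} \emph{Let $g$ be convex on $\R^d$, with $\ell(g)>0$. For all $z$ in some open ball of radius $\ell(g)/\sqrt d$, the function $g(x)-z\cdot x$ attains its minimum, and does so only in the interior of $V$.}

Subtracting an affine function only translates the ball, so assume that $g(v_j)=0$ for all $j$. Then $g(0)=-J(g)$. Let $L_i$ be the affine function that agrees with $g$ at the vertices of $V_i$. On $V_i$, the function $L_i-g$ is concave and nonnegative, and its value at the barycenter is $J_i(g)$. For every $x\in V_i$, the barycenter equals $x/n+(1-1/n)x'$ for some $x'\in V_i$. Hence $L_i-g\le nJ_i(g)$ on $V_i$.

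On the facet $\co\{v_j\mid j\ne i\}$ of $V$, we have $L_i=0$. Since all $J_i(g)$ are nonnegative, it follows that
\[
g\ge-n\sum_iJ_i(g)=g(0)+\ell(g)\quad\text{on the boundary of }V.
\]
Points of $V$ have norm at most $\sqrt d$. So if $|z|<\ell(g)/\sqrt d$, then $g(x)-z\cdot x>g(0)$ on the boundary of $V$. By convexity the same holds outside $V$. This proves the step.

\step{2} \emph{Comparison of volumes.}

Fix $y\in B(0,\tau)$, and let $\ell_a(y)$ be the integrand in the definition of $\lambda_{a,r}(g_F)$. The rescaling in that integrand preserves slopes. If $\ell_a(y)>0$, Step 1 thus provides a ball of slopes $z$, of radius $\ell_a(y)/\sqrt d$, for which the minimizers of $g_F(x)-z\cdot x$ form a nonempty subset of $B(a,nr)$.

These balls of slopes are disjoint for different $a$. They consist of subgradients of $g_F$ at points of $Q$, so their elements have norm at most $R_0$. Comparing volumes gives $\sum_a(\ell_a(y))_+^d\le(\sqrt d\,R_0)^d$. Average over $y$, and apply Jensen's inequality to the convex function $t\mapsto t_+^d$. This proves (3).\qed

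\subsection{Proof of the Lower Bound in Theorem \ref{thm:rate}(iii)}

Use $M=m^d$ cells of side $4\delta$ as before, and let $a$ now range over their centers. For a sign vector $\sigma\in\{-1,1\}^M$, define, up to a normalizing constant,
\[
F_\sigma=F^c+\kappa\delta^2\sum_a\sigma_a\,\chi\Big(\frac{x-a}\delta\Big).
\]
The first and second derivatives of the perturbation are $O(\kappa)$, uniformly in $m$, and $F^c$ is strict. By Lemma \ref{lem:basic}(4), $F_\sigma\in\cC$ for a constant $\kappa>0$ that depends only on $n$ and $Q$. Put
\[
\nu_a(F)=\delta^{-d}\int D(F-F^c)(x)\cdot(D\chi)\Big(\frac{x-a}\delta\Big)\,dx.
\]
Then $\nu_a(F_\sigma)=2\gamma\delta\sigma_a$, where now $\gamma=\frac\kappa2\int|D\chi|^2>0$. By Lemma \ref{lem:basic}(2) and (3), every $F\in\cC$ has a $1$-Lipschitz gradient. Since $\int D\chi=0$, there is a constant $C_3$ such that, for $F,G\in\cC$,
\[
|\nu_a(F)|\le C_3\delta,\qquad\sum_a|\nu_a(F)-\nu_a(G)|\le C_3M\dist(F,G).
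\]

Suppose that $\cA\subset\cC$ $\ep$-generates $\cC$, with $\ep\le\gamma\delta/C_3$. For each $\sigma$, some element of $\co\cA$, and hence some $F\in\cA$, satisfies $\sum_a\sigma_a\nu_a(F)\ge\gamma\delta M$. By Hoeffding's inequality, a given $F$ does so for at most a fraction $\exp(-\gamma^2M/(2C_3^2))$ of the sign vectors. Thus $\ln|\cA|\ge\gamma^2m^d/(2C_3^2)$, and we may take $m$ of order $1/\ep$.\qed

\subsection{Proofs of the Upper Bounds and Remark \ref{rem:index}}\label{sec:upper}

Let $Q'$ be a closed cube that contains $Q$ in its interior. We first show that, for a constant $C_4$,
\begin{equation}\label{eq:interp}
\dist(F,G)\le C_4\big(\max_{Q'}|g_F-g_G|\big)^{1/2}\quad\text{for all }F,G\in\cH.
\end{equation}
By mollification, it suffices to treat smooth $F$ and $G$. Take a smooth $\zeta\ge0$ that equals one on $Q$ and is supported in the interior of $Q'$. Let $f=g_F-g_G$. Convexity gives $|\operatorname{div}Df|\le\operatorname{div}D(g_F+g_G)$. Integrating by parts twice, we obtain
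\[
\int\zeta|Df|^2=-\int f\,\big(D\zeta\cdot Df+\zeta\operatorname{div}Df\big)
\le\max_{Q'}|f|\int|D\zeta|\,\big(|Df|+|D(g_F+g_G)|\big).
\]
The last integral is bounded uniformly over $\cH$. Shares sum to one, so $\|\nabla F-\nabla G\|_1\le2\sqrt d\,|Df|$. The Cauchy--Schwarz inequality gives \eqref{eq:interp}.

We now use the theorem of Bronshtein (1976); see also Guntuboyina and Sen (2013). It states that a uniformly bounded and uniformly Lipschitz family of convex functions on a cube in $\R^d$ can be covered by $\exp(O(\eta^{-d/2}))$ balls of radius $\eta$ in the supremum norm, as $\eta\to0$. Apply it on $Q'$ to $\{g_F\mid F\in\cD\}$, where $\cD$ is $\cS$ or $\cC$, with $\eta=\ep^2/(2C_4^2)$. Choose one element of the family from each ball that meets it. By \eqref{eq:interp}, every $F\in\cD$ is within $\ep$ of a chosen type. The number of types is $\exp(O(\ep^{-d}))$.

For Remark \ref{rem:index}, the upper bound is Bronshtein's theorem itself. For the lower bound, \eqref{eq:interp} shows that a price-index error of $\ep$ on $Q$ implies a share error of $O(\sqrt\ep)$ on a smaller concentric cube. Apply Theorem \ref{thm:rate} to that cube.\qed

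\subsection{Proofs of Theorem \ref{thm:rate}(i) and Corollary \ref{cor:rc}}

Let $n=2$, so that $Q$ is an interval. For $F\in\cS$, the share of good 1 is a nonincreasing function of $x$ with values in $[0,1]$. Almost everywhere on $Q$, it is a mixture of the shares $1\{x<t\}$, $t\in Q$, of linear consumers. Rounding $t$ to the nearest point of a grid with spacing at most $|Q|\ep$ causes an error of at most $\ep$. Hence $T(\cS,\ep)\le\lceil1/\ep\rceil+1$.

Conversely, let $w=4|Q|\ep$, and choose $\lfloor1/(8\ep)\rfloor$ disjoint intervals $(t-w,t+w)$ in $Q$. For each one, consider the average share of good 1 on the left half minus its average on the right half. This difference equals one for the target $1\{x<t\}$. It is therefore at least $7/8$ for any mixture within $\ep$ of the target, and so for one of the types. The share of a type in $\cS$ can fall by $7/8$ in at most one of the intervals. Thus $T(\cS,\ep)\ge\lfloor1/(8\ep)\rfloor$.

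For Corollary \ref{cor:rc}, round each coordinate of $\theta$ down to a multiple of $\ep/L$. This leaves at most $(1+L/\ep)^k$ types and changes every mixture by at most $\ep$. These types $2\ep$-generate $\cS$, and Theorem \ref{thm:rate}(ii) applies.\qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ad\~ao, R., A. Costinot, and D. Donaldson (2017): ``Nonparametric Counterfactual Predictions in Neoclassical Models of International Trade,'' \emph{American Economic Review}, 107, 633--689.

Bakaev, E. and A. Yehudayoff (2026): ``A Simplex-Based Measure of Symmetry,'' arXiv:2607.03815.

Baldwin, E., P. Klemperer, and E. Lock (2024): ``Implementing Walrasian Equilibrium: The Languages of Product-Mix Auctions,'' Nuffield College Economics Discussion Paper 2024-W06.

Balkanski, E. and R. Paes Leme (2020): ``On the Construction of Substitutes,'' \emph{Mathematics of Operations Research}, 45, 272--291.

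Bronshtein, E. M. (1976): ``$\ep$-Entropy of Convex Sets and Functions,'' \emph{Siberian Mathematical Journal}, 17, 393--398.

Bronshtein, E. M. (1978): ``Extremal Convex Functions,'' \emph{Siberian Mathematical Journal}, 19, 6--12.

Chang, H., Y. Narita, and K. Saito (2022): ``Approximating Choice Data by Discrete Choice Models,'' arXiv:2205.01882.

Edmonds, J. (1970): ``Submodular Functions, Matroids, and Certain Polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 69--87.

Eisenberg, E. (1961): ``Aggregation of Utility Functions,'' \emph{Management Science}, 7, 337--350.

Guntuboyina, A. and B. Sen (2013): ``Covering Numbers for Convex Functions,'' \emph{IEEE Transactions on Information Theory}, 59, 1957--1965.

Guti\'errez, C. E. (2001): \emph{The Monge--Amp\`ere Equation}, Birkh\"auser.

Johansen, S. (1974): ``The Extremal Convex Functions,'' \emph{Mathematica Scandinavica}, 34, 61--68.

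Lahr, P. and A. Niemeyer (2024): ``Extreme Points in Multi-Dimensional Screening,'' working paper.

Loho, G., A. Padrol, and G. Poullot (2025): ``Many Rays of the Submodular Cone,'' arXiv:2510.03177.

McFadden, D. and K. Train (2000): ``Mixed MNL Models for Discrete Response,'' \emph{Journal of Applied Econometrics}, 15, 447--470.

Murota, K. (2003): \emph{Discrete Convex Analysis}, SIAM.

Nguyen, H. Q. (1978): ``Semimodular Functions and Combinatorial Geometries,'' \emph{Transactions of the American Mathematical Society}, 238, 355--383.

Phelps, R. R. (2001): \emph{Lectures on Choquet's Theorem}, 2nd ed., Springer.

Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.

Sandomirskiy, F. and P. Ushchev (2024): ``The Geometry of Consumer Preference Aggregation,'' arXiv:2405.06108.

Shapley, L. S. (1971): ``Cores of Convex Games,'' \emph{International Journal of Game Theory}, 1, 11--26.

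Shephard, G. C. (1963): ``Decomposable Convex Polyhedra,'' \emph{Mathematika}, 10, 89--95.

Topkis, D. M. (1998): \emph{Supermodularity and Complementarity}, Princeton University Press.

Tran, N. M. (2021): ``The Finite Matroid-Based Valuation Conjecture Is False,'' \emph{SIAM Journal on Applied Algebra and Geometry}, 5, 506--525.

\endgroup
\end{document}
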